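# Cutoff times and profiles in $\ell^p$ for continuous-time conjugacy class walks on the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saloff-Coste and Zúñiga conjectured that the continuous-time walk generated by any nontrivial conjugacy class of $S_n$ has an $\ell^2$ cutoff at time $\frac n2\log n$. We prove this conjecture as a special case of a general formula: for a class moving $k$ points, the $\ell^p$ cutoff time is $\max(1/k,\,1-1/p)\,n\log n$. For every fixed $p>1$ and every sequence of classes we also determine the limit profile. There is a phase transition at $p=k/(k-1)$. Below it the window has order $n$, above it the window has order $1$, and at it the profile is discontinuous.

## 1. Introduction

Let $n\ge5$, let $C\neq\{e\}$ be a conjugacy class of $S_n$, and let $k$ be the number of points moved by its elements. Let $G\in\{S_n,A_n\}$ be the group generated by $C$, and let $q$ be uniform on $C$. Set
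$$h_t=e^{-t}\sum_{m\ge0}\frac{t^m}{m!}q^{*m},\qquad D_p(t)=\big\|\,|G|h_t-1\,\big\|_p ,$$
where $\|\cdot\|_p$ refers to the uniform probability measure on $G$. Throughout,
$$L=n\log n,\qquad a=1-\frac1p,\qquad T=\max\Big(\frac1k,\,a\Big)L .$$
The class $C$ depends on $n$, and limits are taken as $n\to\infty$.

### 1.1 Previous results

Saloff-Coste and Zúñiga [SZ] proved that $D_2((1-\varepsilon)L/2)\to\infty$ for all classes. They proved the matching upper bound when $k\to\infty$, for transpositions, and for $4$-cycles, and conjectured it for all classes [SZ, §5.5]. For transpositions they left open whether the distance is bounded at time $L/2$ [SZ, §4.2]. By interpolation, their upper bounds also give the leading order for $p\ge2$ for the same classes. Chen and Saloff-Coste [CS] gave a general criterion for the existence of an $\ell^p$ cutoff, which does not locate it.

Later work has concentrated on total variation and on discrete time.

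- Total variation cutoff at $L/k$ was proved for transpositions in [DS], for $k$-cycles in [BSZ, H], and for all classes with $k=o(n)$ in [BŞ].
- Olesker-Taylor, Teyssier and Thévenin [OTT] proved $\ell^2$ cutoff in discrete time for all classes with a positive proportion of fixed points.
- The total variation profile was found for transpositions by Teyssier [T1], for $k$-cycles by Nestoridi and Olesker-Taylor [NO], and for the classes of [OTT] by Teyssier [T2].

These results do not determine $D_p$ for $p>1$, because $D_p$ is sensitive to paths with atypically few jumps.

### 1.2 New results

**Theorem 1 (cutoff).** *Let the classes $C=C_n$ and exponents $p=p_n\in[1,\infty]$ be arbitrary, subject to $T/\log n\to\infty$. For every $\varepsilon\in(0,1)$,*
$$D_p((1+\varepsilon)T)\to0,\qquad \liminf D_p((1-\varepsilon)T)\ge2 .$$
*If $\liminf p_n>1$, then $D_p((1-\varepsilon)T)\to\infty$.*

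The hypothesis on $T$ is automatic if $\liminf p_n>1$ or if $k=o(n)$. The case $p=2$ is the conjecture of [SZ], and the endpoint $p=1$ recovers [BŞ].

To state the profile, let $Z$ be Poisson with mean $1$, and put
$$\Phi_p(\theta)=\mathbb E\,\big|e^{-\theta}(1+\theta)^Z-1\big|^p,\qquad \Phi_p(\infty)=\infty .$$
In particular $\Phi_2(\theta)=e^{\theta^2}-1$. Let $c_l$ be the number of $l$-cycles of an element of $C$, and define
$$t_0=a\log|G|,\qquad B=\frac{t_0^{\,p}}{|C|^{p-1}},\qquad \Delta_i=\frac1{i!}\prod_{l\ge2}\frac{(ic_l)!}{(c_l!)^i},$$
$$t_*=t_0+\mathbf 1_{\{k=2,\ p\ge2\}}\,a^2(\log n-1)^2+\mathbf 1_{\{ka=1\}}\,\frac1p\log\sum_{i\ge0}\Delta_i^{p-1}\frac{B^i}{i!}.$$
The last term is present only when $ka=1$, and the series then converges (see Lemma 9). For $k$-cycles the series equals $e^B$.

**Theorem 2 (profile).** *Fix $p\in(1,\infty)$ and let $C=C_n$ be arbitrary. Suppose the times $t=t_n$ satisfy*
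$$ne^{-kt/n}\to\theta\in[0,\infty],\qquad t-t_*\to s\in[-\infty,\infty].$$
*Then*
$$D_p(t)^p\longrightarrow\Phi_p(\theta)+e^{-ps}.$$

There are therefore three regimes.

- If $p<k/(k-1)$, then $D_p(\frac nk(\log n+x))^p\to\Phi_p(e^{-x})$ for all real $x$.
- If $p>k/(k-1)$, then $D_p(t_*+s)\to e^{-s}$ for all real $s$.
- If $p=k/(k-1)$, the first formula holds for $x>-1$, and the limit is infinite for $x\le-1$. The jump is resolved by $D_p(t_*+s)^p\to\Phi_p(e)+e^{-ps}$.

The case $p=\infty$ follows from the standard identity $D_\infty(t)=D_2(t/2)^2$. In the setting of [SZ], Theorem 2 reads as follows.

**Corollary.** *For every sequence of classes other than transpositions,*
$$D_2\big(\tfrac12\log|G|+s\big)\to e^{-s}.$$
*For transpositions, $D_2(\frac n2(\log n+x))^2$ tends to $\exp(e^{-2x})-1$ if $x>-1$ and to $\infty$ otherwise, and*
$$D_2\big(\tfrac12\log n!+\tfrac12(\log n-1)^2+s\big)^2\to e^{e^2}-1+e^{-2s}.$$

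Thus the $\ell^2$ mixing time of every class is determined up to an additive error $o(1)$. The holding probability $1/n$ in the transposition walk of [SZ] only rescales time by $1-1/n$. Hence the $\ell^2$ distance of that walk at time $L/2$ tends to $\sqrt{e-1}$, which answers their boundedness question.

We use two further results. Say that $C$ has *fixed type* if $(c_l)_{l\ge2}$ does not depend on $n$. On $G$ define
$$g_m=|G|q^{*m},\qquad \phi_\theta(\sigma)=e^{-\theta}(1+\theta)^{\operatorname{fix}\sigma},\qquad \pi_m=\begin{cases}1& C\text{ even},\\ 1+(-1)^m\operatorname{sgn}& C\text{ odd}.\end{cases}$$

**Theorem 3 (discrete time).** *Let $C$ have fixed type and fix $p<\infty$. If $ne^{-km/n}\to\theta\in[0,\infty)$, then $\|g_m-\pi_m\phi_\theta\|_p\to0$.*

For $p\le2$ this is essentially contained in the methods of [T1, T2]. The new range is $p>2$.

Write $\chi_\lambda$ for the irreducible characters of $S_n$, $d_\lambda$ for their degrees, and $r_\lambda(\sigma)=\chi_\lambda(\sigma)/d_\lambda$. We abbreviate $r_\lambda=r_\lambda(C)$.

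**Proposition 4.** *If $k=o(n)$, then uniformly in $\lambda\vdash n$,*
$$|r_\lambda|^{1/k}\le1-\frac{2\log d_\lambda}{L}+o(1).$$

## 2. Conventions and quoted results

We take $n$ large. Constants $K$ may change from line to line, and may depend on $p$ and on the cycle type when these are fixed. To prove a limit we may pass to subsequences. In particular, we may assume that either $k\to\infty$ or $C$ has fixed type. We write $|\cdot|_p$ for the $\ell^p$ norm with respect to counting measure, so that $\|\,|G|\nu\|_p=|G|^a|\nu|_p$.

We use the following results.

**(A)** [OTT, Theorems 1.1 and 1.2]. Let $f=\max(1,n-k)$. Uniformly in $\lambda$ and $C$,
$$|r_\lambda|\le d_\lambda^{-(1/2+o(1))\log(n/f)/\log n}.$$
If $f\ge n/2$ and $n$ is large, then $1/2+o(1)$ may be replaced by $1$. Since $\log(n/f)\ge k/n$, for large $n$ we get
$$|r_\lambda|\le d_\lambda^{-k/(3L)}\ \text{ always},\qquad |r_\lambda|\le d_\lambda^{-k/L}\ \text{ if }k\le \tfrac n2,\qquad |r_\lambda|\le d_\lambda^{-1/3}\ \text{ if }k=n. \tag{1}$$

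**(B)** [LS]. For fixed $x>0$, $\sum_{\lambda:\,d_\lambda>1}d_\lambda^{-x}\to0$.

**(C)** [FŚ, Theorem 1]. Let $|\sigma|$ be the least number of transpositions with product $\sigma$. For an absolute constant $K_0$,
$$|r_\lambda(\sigma)|\le\big(K_0\max(\lambda_1,\lambda_1',|\sigma|)/n\big)^{|\sigma|}.$$

**(D)** [IO, Propositions 1.4 and 4.2]. The *Frobenius coordinates* of $\lambda$ are $x_i=\lambda_i-i+\frac12$ and $x_i'=\lambda_i'-i+\frac12$, for $(i,i)\in\lambda$. Put $P_l(\lambda)=\sum_i\big(x_i^l-(-x_i')^l\big)$, so that $P_1=n$ and $|P_l|\le n^l$. For a class of fixed type,
$$n(n-1)\cdots(n-k+1)\,r_\lambda=\prod_{l\ge2}P_l(\lambda)^{c_l}+Q(P_1(\lambda),P_2(\lambda),\dots),$$
where $Q$ is a fixed polynomial of degree at most $k-1$ for the grading $\deg P_l=l$.

**(E)** [Th]. If $\alpha_i,\beta_i\ge0$ and $\sum(\alpha_i+\beta_i)\le1$, then
$$\varphi_{\alpha,\beta}(\sigma)=\prod_{l\ge2}\Big(\sum_i\alpha_i^l-\sum_i(-\beta_i)^l\Big)^{c_l(\sigma)}$$
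is positive definite on every symmetric group.

We also use that $n$ has $e^{O(\sqrt n)}$ partitions, and that $d_{(n-j,\nu)}\le\binom njd_\nu$ for $\nu\vdash j$.

Fourier inversion gives $g_m=\frac{|G|}{n!}\sum_\lambda d_\lambda r_\lambda^m\chi_\lambda$, and the two linear characters contribute $\pi_m$. Hence (1) and (B) give, for fixed $\varepsilon>0$,
$$\sup_{m\ge9L/k}\|g_m-\pi_m\|_\infty\to0,\qquad\text{and, if }k\le \tfrac n2,\quad\sup_{m\ge(1+\varepsilon)L/k}\|g_m-\pi_m\|_2\to0. \tag{2}$$

Put
$$Z_m=\sum_\lambda d_\lambda^2|r_\lambda|^m,\qquad R_m=Z_{2m}/n!=q^{*2m}(e)=|q^{*m}|_2^2 .$$
We have $\|g_m\|_1=1$, $\|g_m\|_2^2\le Z_{2m}$ and $\|g_m\|_\infty\le Z_m$. With $a_0=\min(a,1/p)$, Hölder's inequality gives
$$\|g_m\|_p\le Z_{2m}^{a_0}Z_m^{a-a_0}\le Z_m^a\le e^{aL},\qquad |q^{*m}|_p\le R_m^{\min(a,1/2)}. \tag{3}$$

Finally, let $N$ be Poisson with mean $t$ and put $w_m=\mathbb P(N=m)$, so that $|G|h_t=\sum_m w_mg_m$. Let $I(x)=1-x+x\log x$ on $[0,1]$ and $I(x)=0$ for $x\ge1$. Chernoff's bound is $\mathbb P(N\le xt)\le e^{-tI(x)}$. Since $\mathbb E(-1)^N=e^{-2t}$,
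$$\Big\|\sum_{m\in J}w_m\pi_m-1\Big\|_\infty\to0\qquad\text{if }t\to\infty\text{ and }\mathbb P(N\in J)\to1. \tag{4}$$

## 3. The character bound

Fix $\delta\in(0,1/3)$. Call a Frobenius coordinate *long* if it exceeds $n^{1-\delta}$. Let $y=y(\lambda)\in[0,1]$ be the sum of the long coordinates divided by $n$.

**Lemma 5.** *The following hold uniformly in $\lambda\vdash n$.*

(a) $d_\lambda^2/n!\le e^{-(1-3\delta)yL}$.

(b) *If $C$ has fixed type, then* $|r_\lambda|^{1/k}\le y+n^{-\delta/(2k)}$.

(c) *If $k\to\infty$ and $k=o(n)$, then* $|r_\lambda|^{1/k}\le y+o(1)$.

*Proof of (a).* At most $n^\delta$ coordinates are long. Remove from $\lambda$ the rows with long coordinates, and then what remains of the columns with long coordinates. What is left is a translate of a Young diagram $\nu$. The removed pieces have lengths $\ell_i\ge n^{1-\delta}/2$, and $\sum\ell_i\ge(1-n^{2\delta-1})yn$.

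A standard tableau of shape $\lambda$ is determined by the sets of entries in the pieces and a standard tableau of shape $\nu$. Since $d_\nu^2\le|\nu|!$,
$$\frac{d_\lambda^2}{n!}\le\frac{n!}{|\nu|!\prod_i\ell_i!^2}\le\prod_i\Big(\frac{e^2n}{\ell_i^2}\Big)^{\ell_i}\le(4e^2n^{2\delta-1})^{\sum\ell_i}\le e^{-(1-3\delta)yL}.$$

*Proof of (b).* For $l\ge2$ we have $|P_l|/n^l\le y^l+n^{-\delta(l-1)}\le(y+n^{-\delta/2})^l$. By (D), $|r_\lambda|\le(y+n^{-\delta/2})^k+K/n$. Now take $k$-th roots.

*Proof of (c).* As in [OTT], we begin by restricting to the support of the permutation. For a finite set $J$, let
$$E_J=\sum_{\mu\vdash|J|}d_\mu^{-1/3}e_\mu\in\mathbb C[S_J],$$
where the $e_\mu$ are the minimal central idempotents. Extend functions on the group linearly to the group algebra, and set $\psi_j(\kappa)=r_\kappa(E_{\{1,\dots,j\}})$ for $|\kappa|\ge j$. Take $\sigma\in C\cap S_k$. The last bound in (1), applied in $S_k$, gives
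$$|r_\lambda|=\Big|\sum_{\mu\vdash k}r_\lambda(e_\mu)\,r_\mu(\sigma)\Big|\le\psi_k(\lambda).$$

If $\nu\otimes\xi$ occurs in the restriction of $\mu$ to a product of two symmetric groups, then $d_\nu d_\xi\le d_\mu$. So for disjoint $J,J'$ we have the following inequalities between commuting operators:
$$0\le E_{J\cup J'}\le E_JE_{J'}\le E_J\le1. \tag{5}$$
Decomposing the representation $\kappa$ under $S_{|\kappa|-b}\times S_b$, we deduce
$$\psi_{j+b}(\kappa)\le\psi_b(\kappa)\max\{\psi_j(\tilde\kappa):\tilde\kappa\subset\kappa,\ |\tilde\kappa|=|\kappa|-b\}.$$
Iterating gives
$$|r_\lambda|\le\Big(\max_{\kappa\subset\lambda,\ |\kappa|\ge n-k}\psi_b(\kappa)\Big)^{\lfloor k/b\rfloor}. \tag{6}$$

Given $\varepsilon>0$, put $K_\varepsilon=\sup_j(2/\varepsilon)^jj!^{-1/6}$. Fix $b$ such that $K_\varepsilon(x+\varepsilon)^b<(x+2\varepsilon)^b$ for all $x\in[0,1]$. We claim that for large $n$ the maximum in (6) is at most $(y+2\varepsilon)^b$ for every $\lambda$. This implies (c).

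Suppose the claim fails along a sequence of pairs $\kappa\subset\lambda$. Pass to a subsequence on which $y\to y_\infty$ and the Frobenius coordinates of $\kappa$, divided by $|\kappa|\sim n$, converge termwise to $(\alpha,\beta)$. A coordinate with a positive limit is eventually long in $\lambda$, so $x:=\sum(\alpha_i+\beta_i)\le y_\infty$. The $i$-th normalized coordinates are at most $1/i$. Hence (D) and dominated convergence give $r_\kappa\to\varphi_{\alpha,\beta}$ on $S_b$.

Let $\varphi_0=\varphi_{\alpha/x,\beta/x}$, with $\varphi_0=1$ if $x=0$. Then $\varphi_{\alpha,\beta}(\sigma)=x^{|\operatorname{supp}\sigma|}\varphi_0(\sigma)$, so
$$\varphi_{\alpha,\beta}=\sum_{J\subset\{1,\dots,b\}}(1-x)^{|J|}x^{b-|J|}\,\omega_J,\qquad \omega_J(\sigma)=\varphi_0(\sigma)\mathbf 1\{\sigma\text{ fixes }J\text{ pointwise}\}.$$
Each $\omega_J$ is positive definite, being the extension by zero of a positive definite function on a subgroup. Its restriction to $S_J$ is $\delta_e$. With $j=|J|$, (5) gives
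$$\omega_J(E_{\{1,\dots,b\}})\le\omega_J(E_J)=\sum_{\mu\vdash j}\frac{d_\mu^{5/3}}{j!}\le2^jj!^{-1/6}\le K_\varepsilon\varepsilon^j .$$
Therefore $\lim\psi_b(\kappa)\le K_\varepsilon(x+\varepsilon)^b<(y_\infty+2\varepsilon)^b$, a contradiction. ∎

*Proof of Proposition 4.* Part (a) gives $y\le1-2\log d_\lambda/L+3\delta$. Apply (b) or (c), and let $\delta\to0$. ∎

With $z=|r_\lambda|^{1/k}$, Proposition 4 says that $d_\lambda^2\le e^{L(1-z+o(1))}$. Also $\sup_{0<z\le1}(1-z+x\log z)=I(x)$. So for $k=o(n)$,
$$Z_m\le\exp\big(L\,[I(km/L)+o(1)]\big)\qquad\text{uniformly in }m\ge0. \tag{7}$$

## 4. Proof of Theorem 1

**Upper bound for $p\le2$.** Let $t=(1+\varepsilon)T$. We may assume that $k/n$ either tends to $0$ or is bounded below.

If $k/n$ is bounded below, put $m_0=9L/k=O(\log n)=o(T)$. By (3),
$$\sum_{m\le m_0}w_m\|g_m\|_p\le e^{T-(1-o(1))t}\to0 .$$

If $k=o(n)$, put $m_0=(1+\varepsilon/2)T$. We have $aL\le T$ and $km/L\ge m/t$. So for $m\le m_0$, (3) and (7) give
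$$w_m\|g_m\|_p\le\exp\big(-(t-T)I(m/t)+o(T)\big)\le\exp\big(-\varepsilon TI(m_0/t)+o(T)\big).$$
Here $I(m_0/t)$ is a positive constant, so the sum over $m\le m_0$ again tends to $0$.

In both cases, (2) and (4) give $\|\sum_{m>m_0}w_mg_m-1\|_2\to0$. Thus $D_p(t)\to0$.

**Upper bound for $p>2$.** Now $T=aL$. Let $b_i$ be the nontrivial eigenvalues of convolution by $q$ on $G$, with multiplicity. The Hausdorff–Young inequality gives
$$D_p(t)^{1/a}\le\sum_ie^{-t(1-b_i)/a}=D_2\big(t/(2a)\big)^2 .$$
At $t=(1+\varepsilon)T$ the right side is $D_2((1+\varepsilon)L/2)^2$, which tends to $0$ by the previous case.

**Lower bound.** Let $t=(1-\varepsilon)T$. If $T=aL$, then $h_t(e)\ge e^{-t}$ gives $D_p(t)\ge|G|^ae^{-t}-1\to\infty$.

Otherwise $T=L/k$, so $k=o(n)$. With probability tending to $1$ we have $N\le m:=\lfloor(1-\varepsilon/2)T\rfloor$. The number of points moved by none of the first $m$ steps has mean $n(1-k/n)^m\ge n^{\varepsilon/2-o(1)}$. Its variance is at most its mean, because $\frac{(n-k)(n-k-1)}{n(n-1)}\le(1-k/n)^2$.

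Hence the set $\{\operatorname{fix}\sigma\ge\log n\}$ has $h_t$-probability tending to $1$. Its uniform probability is at most $1/\log n$. Therefore $D_p(t)\ge D_1(t)\to2$. Hölder's inequality also gives $D_p(t)\ge(1-o(1))(\log n)^a-1$, which tends to infinity if $\liminf p>1$. ∎

## 5. Proof of Theorem 3

We may assume $p\ge2$. In this section, norms of characters are taken on $S_n$. Norms on $G$ are at most twice as large. Define polynomials $Q_j$ by
$$Q_j(z)=\sum_{i=0}^j\frac{(-1)^i}{i!}\binom z{j-i},\qquad\text{so that}\qquad\sum_{j\ge0}\theta^jQ_j(z)=e^{-\theta}(1+\theta)^z .$$
The identity in the next lemma is due to Teyssier [T1], and the inequality is a weak form of a theorem of Lifshitz and Marmor [LM]. We include short proofs.

**Lemma 6.** *For $1\le j\le n/2$,*
$$\sum_{\nu\vdash j}d_\nu\chi_{(n-j,\nu)}=j!\,Q_j(\operatorname{fix}),\qquad\max_{\nu\vdash j}\|\chi_{(n-j,\nu)}\|_p\le K^jj!^{1/2-1/(2p)}.$$

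*Proof.* Expanding the Jacobi–Trudi determinant along its first row gives
$$\chi_{(n-j,\nu)}(\sigma)=\sum_{\xi}(-1)^{j-|\xi|}\sum_{S:\ \sigma S=S,\ |S|=|\xi|}\chi_\xi(\sigma|_S),$$
where $\xi$ ranges over the at most $2^j$ diagrams for which $\nu/\xi$ is a vertical strip. By Pieri's rule, the $d_\nu$ for a given $\xi$ sum to $\binom j{|\xi|}d_\xi$. The identity now follows from $\sum_{\xi\vdash i}d_\xi\chi_\xi=i!\,\delta_e$.

Let $z_\rho$ be the order of the centralizer of a permutation of cycle type $\rho$, so that $|\chi_\xi(\rho)|\le\sqrt{z_\rho}$. Let $Y$ be the number of cycles of $\sigma$ of length at most $j$. Let $Y'$ be the largest value of $z_\rho$ among restrictions of $\sigma$ to invariant sets of size at most $j$. Then $|\chi_{(n-j,\nu)}|\le2^{j+Y}\sqrt{Y'}$.

For uniform $\sigma\in S_n$, the expected number of invariant sets of type $\rho$ is at most $1/z_\rho$. Consequently, for $x\ge1$,
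$$\mathbb E\,x^Y\le\exp\Big((x-1)\sum_{i\le j}\frac1i\Big)\le e^{xj},\qquad \mathbb E\,(Y')^p\le\sum_{|\rho|\le j}z_\rho^{p-1}\le2^{j+1}j!^{p-1}.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

Put $\varepsilon_0=1/(16p)$. Along with Theorem 3 we prove
$$\|g_m\|_p\le\exp(Kn^{1/4})\qquad\text{for all }m\ge(1-\varepsilon_0)L/k. \tag{8}$$
Both $\|g_m\|_p$ and $\|g_m-\pi_m\|_p$ are nonincreasing in $m$, and $m\ge\lfloor L\rfloor$ forces $\theta=0$. So we may assume $(1-\varepsilon_0)L/k\le m\le L$. Write $\theta_m=ne^{-km/n}$, so that $\theta_m\le n^{\varepsilon_0}$.

**Diagrams with a long first row.** Suppose $\lambda_1=n-j$ with $1\le j\le n/2$. For $l\ge2$,
$$P_l(\lambda)-P_l((n))=-ljn^{l-1}+O(j^2n^{l-2}).$$
Subtracting the formulas (D) for $\lambda$ and for $(n)$ gives
$$\big|r_\lambda-(1-kj/n)\big|\le K_1j^2/n^2. \tag{9}$$
Fix $\varepsilon\in(0,1/3)$ so small that $K_1\varepsilon\le1/(8p)$ and $r_\lambda>0$ for $j\le\varepsilon n$. For such $j$ we have $r_\lambda^m\le(\theta_m/n)^jn^{K_1j^2/n}$. Treating $j\le\sqrt n$ and $j>\sqrt n$ separately shows that $n^{K_1j/n}\le Kj^{1/(4p)}$.

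Let $U_j=\sum_{\lambda_1=n-j}d_\lambda r_\lambda^m\chi_\lambda$. This sum has at most $2^j$ terms, each with $d_\lambda\le n^j/\sqrt{j!}$. By Lemma 6,
$$\|U_j\|_p\le\big(K\theta_m\,j^{-1/(4p)}\big)^j\qquad(1\le j\le\varepsilon n). \tag{10}$$
The diagrams with $\lambda_1\ge(1-\varepsilon)n$ and their transposes together contribute $\pi_m\sum_{0\le j\le\varepsilon n}U_j$ to $g_m$.

**The other diagrams.** If $\max(\lambda_1,\lambda_1')<(1-\varepsilon)n$, then $|P_l|\le(1-\varepsilon)n^l$ for $l\ge2$. By (D), $z=|r_\lambda|^{1/k}$ is bounded away from $1$. Using $\|\chi_\lambda\|_p\le d_\lambda^{1-2/p}$, Proposition 4 and $z\le e^{z-1}$, we get
$$\|d_\lambda r_\lambda^m\chi_\lambda\|_p\le d_\lambda^{2a}z^{km}\le\exp\big(-L[(1/p-\varepsilon_0)(1-z)-o(1)]\big).$$
These diagrams therefore contribute $o(1)$ in total.

**Conclusion.** Summing (10) gives $\|g_m\|_p\le K\exp(K\theta_m^{4p})$, which implies (8).

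Now let $\theta_m\to\theta<\infty$. For fixed $\nu\vdash j$ and $\lambda=(n-j,\nu)$, the hook formula gives $d_\lambda\sim n^jd_\nu/j!$, and (9) gives $n^jr_\lambda^m\to\theta^j$. By Lemma 6, $\|U_j-\theta^jQ_j(\operatorname{fix})\|_p\to0$ for each fixed $j$. The tails of $\sum_jU_j$ are uniformly small by (10). Finally,
$$\sum_{j>J}\theta^j|Q_j(\operatorname{fix})|\le2^{-J}e^{2\theta}(1+2\theta)^{\operatorname{fix}},$$
which has norm $O(2^{-J})$, since $\mathbb E\,x^{\operatorname{fix}}\le e^{x-1}$ for $x\ge1$. This proves Theorem 3. ∎

## 6. Paths with few jumps

In this section $p\in(1,\infty)$ is fixed. A *word* is a finite sequence of permutations, called its *letters*. Two positions in a word are adjacent if the supports of their letters meet. This splits the word into connected *components*. The *points* of a word are the elements of the union of the supports of its letters.

We use the following standard fact:

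$(\ast)$ *If a connected word of $j$ transpositions has $v$ points, then its product has at most $j-v+2$ cycles on these points.*

Indeed, at least $v-1$ letters join two different components of the graph formed by the earlier letters. Each of these merges two cycles, and every other letter adds at most one cycle.

### 6.1 Return probabilities

**Lemma 7.** *Let $C$ have fixed type. There is $\varepsilon_1>0$ such that, for each fixed $\beta>0$ and all large $n$,*
$$R_m\le\Big(\frac m{6L}\Big)^{km}\qquad\text{for }n^\beta\le m\le\varepsilon_1L .$$

*Proof.* Put $\eta=1/(12k)$. Lemma 5(a) and (b), with $\delta=1/6$, give
$$R_m\le e^{O(\sqrt n)}\sup_{y\ge0}e^{-yL/2}(y+n^{-\eta})^{2km}\le e^{O(\sqrt n)}\big[2\max(4km/L,\,n^{-\eta})\big]^{2km}.$$
For $m\ge n^{1-\eta}$ this yields $R_m^{1/(km)}\le K((m/L)^2+n^{-2\eta})$. The right side is at most $m/(6L)$ when $n^{1-\eta}\le m\le\varepsilon_1L$ and $\varepsilon_1$ is small.

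Now let $n^\beta\le m\le n^{1-\eta}$. Let $l_1,\dots,l_c$ be the lengths of the nontrivial cycles of an element of $C$, and let $q_l$ be uniform on $l$-cycles. Independent uniform cycles of lengths $l_1,\dots,l_c$ are disjoint with probability at least $1/2$. So $q\le2\,q_{l_1}*\dots*q_{l_c}$ pointwise. Put $u=2cm$. Fourier inversion and Hölder's inequality for the Plancherel measure $d_\lambda^2/n!$ give
$$R_m\le4^m\prod_{i=1}^c\big(q_{l_i}^{*u}(e)\big)^{1/c}. \tag{11}$$

Fix $l$. For $j\le u$, let $\alpha_j$ be the probability that $j$ independent uniform $l$-cycles form a connected word with product $e$. Note that $\alpha_1=0$. Write each cycle as a product of $l-1$ transpositions. By $(\ast)$, such a word has at most $v_0=\lfloor j(l-1)/2\rfloor+1$ points. Hence
$$\alpha_j\le\binom n{v_0}\Big(\frac{v_0}n\Big)^{jl}\le K^j\Big(\frac jn\Big)^{j(l+1)/2-1}.$$

A word has product $e$ only if each of its components does. Summing over set partitions of the $u$ positions and using the exponential formula, we obtain, for every $\tau>0$,
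$$q_l^{*u}(e)\le u!\,\tau^{-u}\exp\Big(\sum_{j=2}^u\frac{\alpha_j\tau^j}{j!}\Big).$$
Take $\gamma=\min(\beta,\eta)/4$ and $\tau=u(n/u)^{l/2}n^\gamma$. Since $(j/u)^{l/2-1}\le1$,
$$\frac{\alpha_j\tau^j}{j!}\le\frac nj\,\zeta_j^{\,j},\qquad\text{where }\zeta_j=Kn^\gamma\sqrt{j/n}\le\tfrac12 .$$
As $(n/j)\zeta_j^2=K^2n^{2\gamma}$, the sum in the exponent is at most $2K^2n^{2\gamma}\le u$. Therefore
$$q_l^{*u}(e)\le\big[e\,(u/n)^{l/2}n^{-\gamma}\big]^u .$$
Substituting into (11) gives $R_m\le K^m(m/n)^{km}n^{-2\gamma m}$, which is at most $(m/(6L))^{km}$ for large $n$. ∎

**Lemma 8.** *If $k\to\infty$, then $\displaystyle\sum_{1\le m\le9L/k}\frac{L^m}{m!}\,|q^{*m}|_p\to0$.*

*Proof.* Let $\vartheta=2/\min(a,1/2)$ and $\ell=\max(\lambda_1,\lambda_1')\ge\sqrt n$. We may assume $K_0\ge2e^2$ in (C). We claim that $|r_\lambda|\le(K_0\ell/n)^\vartheta$ for all $\lambda$.

We may assume $K_0\ell<n$. If $k\le\sqrt n$, the claim follows from (C), since $\vartheta\le k/2\le|\sigma|\le\ell$ for $\sigma\in C$. If $k>\sqrt n$, the hook formula gives $d_\lambda\ge n!/(2\ell)^n\ge e^n$. Then (1) gives $|r_\lambda|\le e^{-\sqrt n/(3\log n)}\le n^{-\vartheta}$. This proves the claim.

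For $i>n^{2/3}$, the Plancherel probability that $\ell=i$ is at most
$$2\binom ni^2\frac{(n-i)!}{n!}\le2\Big(\frac{e^2n}{i^2}\Big)^i\le2n^{-i/4}.$$
With $u=2\vartheta m$, it follows that
$$R_m\le K_0^u\Big(n^{-u/3}+\sup_{y>0}e^{-yL/8}y^u\Big)\le\big[K(n^{-1/3}+m/L)\big]^u .$$
By (3), $|q^{*m}|_p\le[K(n^{-1/3}+m/L)]^{4m}$. So the $m$-th term of the sum is at most $[K(n^{-1/3}\log n+k^{-3})]^m$, and the bracket tends to $0$. ∎

### 6.2 The exact contribution of short words

**Lemma 9.** *Let $C$ have fixed type with $ka\ge1$. Fix $\beta\in(0,\frac1{20k}]$, with $\beta<(ka-1)/k$ if $ka>1$. Put*
$$M=\lfloor n^\beta\rfloor,\qquad W_t=\sum_{m=0}^M\frac{t^m}{m!}q^{*m}.$$
*Then $\log|W_{t_0}|_p=t_*-t_0+o(1)$.*

*Proof.* Since $|C|\asymp n^k$, we have $z:=t_0/|C|\le Kn^{1-k}\log n$. Give each word of length $m$ with letters in $C$ the weight $z^m/m!$. Then $W_{t_0}(\sigma)$ is the total weight of words of length at most $M$ with product $\sigma$.

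Call a component *good* if it is a single letter or, when $k=2$, a pair of equal letters. Call it *bad* otherwise. Write $W_{t_0}=W^{(0)}+\sum_{j=2}^MW^{(j)}$, where $W^{(j)}$ counts the words with exactly $j$ letters in bad components.

**Step 1: good words.** Put $A=\mathbf 1_{\{k=2\}}\,t_0^2/(2|C|)$. Since $M^2=o(n)$, the following estimates are uniform for $i,h\le M$.

There are $(1+o(1))|C|^i/i!$ sets of $i$ letters with disjoint supports. Each resulting product $\sigma$ arises from exactly $\Delta_i$ such sets, obtained by distributing the cycles of $\sigma$ among the letters. When $k=2$, there are $(1+o(1))|C|^h/h!$ ways to add $h$ doubled letters disjoint from each other and from $\sigma$, and $(i+2h)!/2^h$ ways to order the word. Thus, for every $k$,
$$W^{(0)}(\sigma)=(1+o(1))\,z^i\Delta_i\sum_{h\le(M-i)/2}\frac{A^h}{h!},$$
and hence
$$|W^{(0)}|_p^p=(1+o(1))\sum_{i\le M}\Delta_i^{p-1}\frac{B^i}{i!}\Big(\sum_{h\le(M-i)/2}\frac{A^h}{h!}\Big)^p. \tag{12}$$

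Here $A=O(\log^2n)$ and $B=O(n^{p(1-ka)}\log^pn)$. With $c=\sum_{l\ge2}c_l\le k/2$, we also have $\Delta_i\le(ci)!/i!\le(ci)^{(c-1)i}$.

- If $ka>1$, then $\Delta_i^{p-1}B^i\le((kM)^{kp}B)^i$ for $i\le M$, and $(kM)^{kp}B\to0$. So (12) equals $(1+o(1))e^{pA}$.
- If $ka=1$, then $(p-1)(c-1)\le1/2$, so $\Delta_i^{p-1}B^i/i!\le(KB/\sqrt i)^i$. The full series converges, and its terms with $i>M/2$ sum to $o(1)$. So (12) equals $(1+o(1))e^{pA}\sum_{i\ge0}\Delta_i^{p-1}B^i/i!$.

For $k=2$, Stirling's formula gives $A=a^2(\log n-1)^2+o(1)$. In all cases, therefore, $\log|W^{(0)}|_p=t_*-t_0+o(1)$.

**Step 2: the cost of a bad component.** Consider a word with $j$ letters and $v$ points, whose product moves $u$ points. If all its components are bad, we claim that
$$v-u/k-j(k-1)\le-j/6. \tag{13}$$
Both sides are additive over components, so we may assume the word is connected, with $j\ge2$.

Suppose $k\ge3$. Connectedness gives $v\le j(k-1)+1$. A point in the support of exactly one letter is moved by the product, so $u\ge2v-jk$. The left side of (13) is then at most $-(j-1)(k-2)/k\le-j/6$.

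Suppose $k=2$. If $j=2$, then $u=v=3$ and the left side equals $-1/2$. If $j\ge3$, then $(\ast)$ gives $v-u\le j-v+2$, so the left side is at most $1-j/2\le-j/6$.

**Step 3: bad words are negligible.** Let $V_j(\sigma)$ be the total weight of words of length $j$ with product $\sigma$ and all components bad. The words of length $j$ fall into at most $(kj)^{kj}$ orbits under simultaneous conjugation by $S_n$.

An orbit with parameters $v,u$ has at most $n^v$ words. Their products are equidistributed over a conjugacy class of size at least $\binom nu\ge(n/(kj))^u$. Since $a\ge1/k$, the function counting these products has $|\cdot|_p$ norm at most $(kj)^{kj}n^{v-u/k}$. By (13),
$$|V_j|_p\le\big[K(kj)^{2k}n^{-1/6}\log n\big]^j .$$

A word of length $m$ counted by $W^{(j)}$ is one of the $\binom mj$ shuffles of its bad part and its good part. These two parts have disjoint sets of points. Hence
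$$W^{(j)}(\sigma)\le\sum V_j(\sigma_1)\,W^{(0)}(\sigma_2),$$
summed over factorizations $\sigma=\sigma_1\sigma_2$ with disjoint supports and $|\operatorname{supp}\sigma_1|\le kj$. If $W^{(j)}(\sigma)\ne0$, then $\sigma$ moves at most $kM$ points, so there are at most $(kM+1)^{kj}$ such factorizations. Hölder's inequality gives
$$|W^{(j)}|_p\le(kM+1)^{kj}\,|V_j|_p\,|W^{(0)}|_p\le\big[KM^{3k}n^{-1/6}\log n\big]^j\,|W^{(0)}|_p .$$
Since $M^{3k}\le n^{3/20}$, the bracket tends to $0$. Summing over $j\ge2$ gives $|W_{t_0}|_p\sim|W^{(0)}|_p$. ∎

## 7. Proof of Theorem 2

Assume first that $t=T+O(n)$. Then $t\le L$ and $\theta<\infty$. Define a function $F$ on $G$ by
$$F=\begin{cases}|G|e^{-t}\delta_e& \text{if }k\to\infty,\\ |G|e^{-t}W_t&\text{if $C$ has fixed type and }ka\ge1,\\ 0&\text{if $C$ has fixed type and }ka<1,\end{cases}$$
and put $X=\|F\|_p$. In the first two cases $X\ge e^{t_0-t}$.

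**Step 1: an approximation of the density.** We show that
$$\big\|\,|G|h_t-F-\phi_\theta\,\big\|_p=o(1+X). \tag{14}$$
Note that $w_m\|g_m\|_p=e^{t_0-t}\frac{t^m}{m!}|q^{*m}|_p$.

If $k\to\infty$, then $\theta=0$. The terms $1\le m\le9L/k$ of $\sum_m w_mg_m$ have total norm $o(X)$ by Lemma 8. The terms $m>9L/k$ sum to $1+o(1)$ by (2) and (4). This gives (14).

Now let $C$ have fixed type, and put $\varepsilon_0=1/(16\max(p,2))$. We split the sum into three ranges.

*The range $m\le\varepsilon_1L$.* If $ka<1$, choose $\varepsilon_1>0$ with $I(2k\varepsilon_1)>ka$. By (3), these terms have total norm at most $\exp(aL-tI(2k\varepsilon_1))$, which tends to $0$.

If $ka\ge1$, take a small $\varepsilon_1$ as in Lemma 7. The terms $m\le M$ sum to $F$. For $M<m\le\varepsilon_1L$, (3) and Lemma 7 give
$$\frac{t^m}{m!}|q^{*m}|_p\le\Big(\frac{eL}m\Big)^mR_m^{1/k}\le2^{-m}.$$
So these terms have total norm $o(X)$.

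*The range $\varepsilon_1L<m\le(1-\varepsilon_0/2)t$.* Here $x=m/t$ stays in a compact subset of $(0,1)$. We have $km/L\ge x-o(1)$ and $t\ge(a-o(1))L$. By (3) and (7),
$$w_m\|g_m\|_p\le\exp\big(-L\,[a_0(I(x)-I(2x))-o(1)]\big).$$
The function $I(x)-I(2x)$ is continuous and positive on $(0,1)$. So these terms have total norm $o(1)$.

*The range $m>(1-\varepsilon_0/2)t$.* Here (8) applies, with exponent $\max(p,2)$. Since
$$\mathbb P(|N-t|>n^{3/4})\le2\exp\big(-\sqrt n/(K\log n)\big),$$
the terms with $|m-t|>n^{3/4}$ have total norm $o(1)$. For the remaining terms, $ne^{-km/n}\to\theta$ uniformly. By Theorem 3 and (4), their sum is $\phi_\theta+o(1)$ in $\ell^p$. This proves (14).

**Step 2: $X\to e^{-s}$.** If $k\to\infty$, then $t_*=t_0$ and $X=e^{t_*-t}$. If $ka<1$, then $X=0$ and $s=+\infty$.

In the remaining case $X=e^{t_0-t}|W_t|_p$, and
$$0\le\log|W_t|_p\le\log|W_t|_1=O(M\log n)=o(\sqrt n).$$
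The same holds at $t_0$, so $t_*-t_0=o(\sqrt n)$ by Lemma 9. If $|t-t_0|\le\sqrt n$, then $(t/t_0)^m\to1$ uniformly for $m\le M$. Hence $|W_t|_p\sim|W_{t_0}|_p$, and Lemma 9 gives $X\sim e^{t_*-t}$. If $|t-t_0|>\sqrt n$, then $\log X$ and $t_*-t$ are both asymptotic to $t_0-t$, so they have the same infinite limit.

**Step 3: the two contributions add.** The function $F$ is supported on $\Omega=\{\operatorname{fix}\sigma\ge n/2\}$, which has uniform probability at most $2/n$. On both $S_n$ and $A_n$, the number of fixed points converges in law to $Z$ and has bounded exponential moments. Hence
$$\|(\phi_\theta-1)\mathbf 1_\Omega\|_p\to0,\qquad\|\phi_\theta-1\|_p^p\to\Phi_p(\theta).$$
Since $F$ and $(\phi_\theta-1)\mathbf 1_{\Omega^c}$ have disjoint supports, (14) gives
$$D_p(t)=\big(X^p+\Phi_p(\theta)\big)^{1/p}+o(1+X).$$
Together with Step 2, this proves the theorem when $t=T+O(n)$.

**Step 4: other times.** The function $D_p$ is nonincreasing, and in all cases $t_*=aL-an+o(n)$. Moreover $\Phi_p(\theta)\to0$ as $\theta\to0$. Also $\Phi_p(\theta)\to\infty$ as $\theta\to\infty$, because
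$$\mathbb E\big(e^{-\theta}(1+\theta)^Z\big)^p=\exp\big((1+\theta)^p-1-p\theta\big).$$

If $(t-T)/n\to+\infty$, then $\theta=0$ and $s=+\infty$. Comparing with time $T+xn$ and letting $x\to\infty$ gives $D_p(t)\to0$.

If $(t-T)/n\to-\infty$ and $ka\ge1$, then $s=-\infty$, and $D_p(t)\ge D_p(T-2n)\to\infty$.

If $(t-T)/n\to-\infty$ and $ka<1$, then $\theta=\infty$. Comparing with time $T-xn$ and letting $x\to\infty$ gives $D_p(t)\to\infty$. ∎
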